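\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Kl}{\mathrm{Kl}_2}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\let\ve=\varepsilon
\let\ol=\overline
\let\vp=\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A recursion for bilinear forms with Kloosterman sums]{A recursion for bilinear forms\\ with Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Mili\'cevi\'c, Qin, and Wu for bilinear forms with Kloosterman sums to an arbitrary modulus $q$. An elementary inequality bounds the square of the norm of such a form by an average of norms of the same kind. After two applications, a mean value estimate finishes the proof. The argument treats all moduli at once, and its only non-elementary inputs are Weil's bounds for sums in one variable. It yields a stronger estimate, which saves $q^{-1/32}$ at square-root length and is nontrivial for equal lengths between $q^{6/13}$ and $q^{3/5}$.
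\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bilinear forms with Kloosterman sums}
Many problems on families of $L$-functions lead to the sums
\begin{equation}\label{eqform}
\sum_{m\le M}\sum_{n\le N}\alpha_m\beta_n\Kl(cmn;q),\qquad
\Kl(a;q)=\frac1{\sqrt q}\ssum_{x\bmod q}e_q(ax+\ol x),
\end{equation}
in which nothing is known about the coefficients except their $\ell^2$-norms. Weil's estimate bounds \eqref{eqform} by $q^\ve\|\bm\alpha\|_2\|\bm\beta\|_2(MN)^{1/2}$. The P\'olya--Vinogradov method does better only if one of the lengths exceeds $q^{1/2}$, whereas the second moment of twisted modular $L$-functions requires a saving for $M\asymp N\asymp q^{1/2}$.

Such a saving was obtained by Blomer and Mili\'cevi\'c \cite{BM} when $q$ has a suitable divisor, and by Kowalski, Michel, and Sawin \cite{KMS17} when $q$ is prime. General moduli were reached independently by Pascadi \cite{Pas} and by Mili\'cevi\'c, Qin, and Wu \cite{MQW}. The purpose of this paper is to give a simple proof of the main theorem of the latter work.

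\begin{theorem}[{\cite[Theorem 1.1]{MQW}}]\label{thmmain}
Let $q\in\mathbb N$ and $c\in\mathbb Z$ be coprime, and let $M,N\ge1$ satisfy
\begin{equation}\label{eqcond}
M\le Nq^{\frac14},\qquad M^{\frac75}N<q^{\frac32},\qquad MN\le q^{\frac54}.
\end{equation}
Then, for all complex sequences $\bm\alpha=(\alpha_m)_{m\le M}$ and $\bm\beta=(\beta_n)_{n\le N}$,
\begin{multline}\label{eqmain}
\sum_{m\le M}\sum_{n\le N}\alpha_m\beta_n\Kl(cmn;q)\\
\ll q^\ve\|\bm\alpha\|_2\|\bm\beta\|_2(MN)^{\frac12}
\Big(M^{-\frac12}q^{\frac16}+M^{-\frac3{25}}N^{-\frac3{10}}q^{\frac15}+(MN)^{-\frac3{16}}q^{\frac{11}{64}}\Big).
\end{multline}
\end{theorem}

The original proof depends on the shape of $q$. It uses Weyl differencing for factorable moduli, the sheaf-theoretic results of \cite{KMS17} for large prime factors, and a point count on a variety in $\mathbb F_p^{11}$ for squares of large primes.

The closest work to ours is that of Blomer and Pascadi \cite{BP}, who save $q^{-1/32}$ at square-root length for every $q$. For prime $q$ they turn the fourth moment of the singular values of the Kloosterman matrix into a quadratic character sum, and so avoid \cite{KMS17}. For general $q$ they also use the representation theory of $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and non-abelian amplification. When the square-full part of $q$ is large, they switch to the sixth moment bound of \cite[Theorem 7.1]{Pas}.

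Our proof uses no sheaves and no non-abelian representations. It does not distinguish moduli by the sizes of their factors, and it has no parameters to optimize. It gives the following estimate, from which Theorem~\ref{thmmain} follows by comparing exponents.

\begin{theorem}\label{thmstrong}
Let $q\in\mathbb N$ and $c\in\mathbb Z$ be coprime, and let $I$ and $J$ be intervals of $M$ and $N$ integers, where $1\le M\le N\le q$. Then, for all complex sequences $\bm\alpha=(\alpha_m)_{m\in I}$ and $\bm\beta=(\beta_n)_{n\in J}$,
\begin{multline}\label{eqstrong}
\sum_{m\in I}\sum_{n\in J}\alpha_m\beta_n\Kl(cmn;q)\\
\ll q^\ve\|\bm\alpha\|_2\|\bm\beta\|_2
\Big(N^{\frac12}+q^{\frac5{16}}M^{\frac3{16}}(M+\sqrt q)^{\frac1{16}}(N+\sqrt q)^{\frac1{16}}\Big).
\end{multline}
\end{theorem}

\begin{remark}
For $M=N\asymp q^{1/2}$, the saving in \eqref{eqstrong} is $q^{-1/32}$, as in \cite{BP}, while that in \eqref{eqmain} is $q^{-1/100}$. For $M=N$, the bound \eqref{eqstrong} beats the trivial bound $q^\ve\|\bm\alpha\|_2\|\bm\beta\|_2\min(N,\sqrt q)$ when $q^{6/13+\delta}<N<q^{3/5-\delta}$. The corresponding exponents in \cite[Theorem 1.1]{BP} are $13/28$ and $7/12$. For special moduli more is known: lengths down to $q^{3/8+\delta}$ are allowed for primes \cite{KMS20}, and the saving $q^{-1/12}$ is available for products of two primes of the same size \cite{Pas}. Applications to moments of twisted $L$-functions are given in \cite{MQW,BP}, and we do not repeat them.
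\end{remark}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, $e_q(x)=e(x/q)$, and
\[
S(a,b;q)=\ssum_{x\bmod q}e_q(ax+b\ol x).
\]
Thus $S(a,b;q)=\sqrt q\,\Kl(ab;q)$ if $(b,q)=1$. A star restricts a sum to integers coprime with $q$, and $d\mid q^\infty$ means that every prime factor of $d$ divides $q$. A \emph{multiplier} is a rational number whose numerator and denominator are coprime with $q$. It defines a reduced residue class modulo $dq$ for every $d\mid q^\infty$. Implied constants depend at most on $\ve>0$, whose value may change between occurrences.

We quote two results, both resting on Weil's theorem for curves. The first \cite[Corollary 11.12]{IK} is
\begin{equation}\label{eqWeil}
|\Kl(a;q)|\le\tau(q)\ll q^\ve\qquad(a\in\mathbb Z).
\end{equation}
The second \cite[Theorem 11.23]{IK} concerns a non-principal character $\chi$ modulo a prime $p$. If $f\in\mathbb F_p[t]$ has at most three distinct roots in $\ol{\mathbb F}_p$, one of them simple, then
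\begin{equation}\label{eqWeil2}
\Big|\sum_{t\bmod p}\chi(f(t))\Big|\le2\sqrt p.
\end{equation}

\section{Outline of the treatment for bilinear forms}

We state two estimates in \S\ref{secstate} and deduce Theorems~\ref{thmstrong} and~\ref{thmmain} from them in \S\ref{secstrong} and \S\ref{secmain}. The ideas and their sources are discussed in \S\ref{secsketch}. The two estimates are proved in Sections~\ref{secrec} and~\ref{secavg}.

\subsection{Estimates for fixed and for varying multipliers}\label{secstate}
For intervals $I,J$ and a multiplier $c$, let $\mB_q(c;I,J)$ be the operator norm of the matrix
\[
\big(S(cm,n;q)\big),\qquad m\in I,\quad n\in J,\quad (mn,q)=1.
\]
The first estimate is the recursion.

\begin{theorem}\label{thmrec}
Let $I$ and $J$ be intervals of $M$ and $N$ integers, where $1\le M,N\le q$. For every multiplier $c$,
\begin{equation}\label{eqrec}
\mB_q(c;I,J)^2\ll qN+N\sum_{\substack{d\mid q^\infty\\ d\le q/N}}\frac1d\sum_{j=1}^d\ \ssum_{1\le k\le q/(dN)}\mB_{dq}\Big(\frac{c^2}{k^2};I+jq,I\Big).
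\end{equation}
\end{theorem}

The second shows that the norm is small for most multipliers.

\begin{theorem}\label{thmavg}
If $I$ and $J$ are intervals of $M\le q$ integers each, then
\[
\ssum_{c\bmod q}\mB_q(c;I,J)^4\ll q^{3+\ve}M^3.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thmstrong}}\label{secstrong}
We first show that
\begin{equation}\label{eqB}
\mB_q(c;I,J)^4\ll q^2N^2+q^{\frac{13}4+\ve}M^{\frac34}(M^2+q)^{\frac18}(N^2+q)^{\frac18}.
\end{equation}

\emph{Step 1: two applications of the recursion.}
The number of $d\mid q^\infty$ with $d\le q^2$ is at most $q^{2\ve}\prod_{p\mid q}(1-p^{-\ve})^{-1}\ll q^{3\ve}$, and the sum over $j$ in \eqref{eqrec} is an average. At the cost of a factor $q^\ve$, we may therefore keep only the pair $(d,j)$ with the largest inner sum. The same is true after summing \eqref{eqrec} over any finite family of multipliers.

By \eqref{eqrec} and the Cauchy--Schwarz inequality, there are $d\mid q^\infty$ and a translate $I_1$ of $I$ such that
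\[
\mB_q(c;I,J)^4\ll q^2N^2+q^\ve N^2K\ssum_{k\le K}\mB_{dq}\Big(\frac{c^2}{k^2};I_1,I\Big)^2,\qquad K=\frac q{dN}\ge1.
\]
Apply \eqref{eqrec}, with modulus $dq$, to each term on the right. We obtain $d'\mid q^\infty$ and a translate $I_2$ of $I$, both independent of $k$, such that
\begin{equation}\label{eqtwice}
\mB_q(c;I,J)^4\ll q^2N^2+\frac{q^\ve}d\big(q^3M+qMN\mT\big),
\end{equation}
where
\[
\mT=\ssum_{k\le K}\ \ssum_{h\le H}\mB_Q\Big(\frac{c^4}{k^4h^2};I_2,I_1\Big),\qquad
H=\frac{dq}{d'M}\ge1,\qquad Q=dd'q\le q^4.
\]

\emph{Step 2: passing to all multipliers.}
Let $\nu(\gamma)$ be the number of pairs $(k,h)$ in $\mT$ with $c^4/(k^4h^2)\equiv\gamma\pmod Q$. Then $\sum_\gamma\nu(\gamma)\le KH$ and
\[
\sum_\gamma\nu(\gamma)^2=\frac1{\vp(Q)}\sum_{\chi\bmod Q}\Big|\sum_{k\le K}\chi^4(k)\Big|^2\Big|\sum_{h\le H}\chi^2(h)\Big|^2.
\]
For $X\ge1$, orthogonality and the divisor bound give
\[
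\frac1{\vp(Q)}\sum_{\chi\bmod Q}\Big|\sum_{k\le X}\chi(k)\Big|^4
\le\sum_{\substack{k_1,\dots,k_4\le X\\ k_1k_2\equiv k_3k_4\ (\mathrm{mod}\ Q)}}1
\ll X^{2+\ve}\Big(1+\frac{X^2}Q\Big).
\]
The homomorphisms $\chi\mapsto\chi^4$ and $\chi\mapsto\chi^2$ have kernels of size $O(4^{\omega(Q)})=O(q^\ve)$. Since $K^2/Q\le q/N^2$ and $H^2/Q\le dq/M^2$, the Cauchy--Schwarz inequality yields
\[
\sum_\gamma\nu(\gamma)^2\ll q^\ve KH(dE)^{\frac12},\qquad E=\Big(1+\frac q{M^2}\Big)\Big(1+\frac q{N^2}\Big).
\]
By H\"older's inequality and Theorem~\ref{thmavg} with modulus $Q$,
\begin{align*}
\mT&\le\Big(\sum_\gamma\nu(\gamma)\Big)^{\frac12}\Big(\sum_\gamma\nu(\gamma)^2\Big)^{\frac14}\Big(\ssum_{\gamma\bmod Q}\mB_Q(\gamma;I_2,I_1)^4\Big)^{\frac14}\\
&\ll q^\ve(KHQM)^{\frac34}(dE)^{\frac18}=q^{\frac94+\ve}d^{\frac78}N^{-\frac34}E^{\frac18},
\end{align*}
because $KHQM=dq^3/N$. Inserting this in \eqref{eqtwice} and using $q^3M\le q^{13/4}M^{3/4}$, we obtain \eqref{eqB}.

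\emph{Step 3: removing the condition $(mn,q)=1$.}
Split the sum in \eqref{eqstrong} into at most $\tau(q)^2$ blocks according to the values of $(m,q)$ and $(n,q)$. On each block, the largest divisor $q_1$ of $q$ coprime with $mn$ is constant. Put $q_2=q/q_1$. Then $(q_1,q_2)=1$, and the Chinese remainder theorem gives
\begin{equation}\label{eqCRT}
S(a,1;q)=S(\ol{q_2}^{\,2}a,1;q_1)\,S(\ol{q_1}^{\,2}a,1;q_2).
\end{equation}
If every prime factor of $q_2$ divides $x$, then $z\mapsto z+x\ol z$ permutes the units modulo $q_2$, since
\[
(z+x\ol z)-(w+x\ol w)\equiv(z-w)(1-x\ol{zw})\pmod{q_2}.
\]
For such $x$ we have $S(x,1;q_2)=S(0,1;q_2)=\mu(q_2)$. On our block, therefore,
\[
\Kl(cmn;q)=q^{-\frac12}\mu(q_2)S(c'm,n;q_1),\qquad c'=c/q_2^2,
\]
and the block contributes at most $q^{-1/2}\mB_{q_1}(c';I,J)\|\bm\alpha\|_2\|\bm\beta\|_2$.

If $q_1\ge N$, we use \eqref{eqB} with modulus $q_1$, noting that its right-hand side increases with the modulus. If $q_1<N$, we open the Kloosterman sum and apply the Cauchy--Schwarz inequality and Parseval's identity. This gives $\mB_{q_1}(c';I,J)\le q_1\lceil N/q_1\rceil\le2(qN)^{1/2}$. In both cases \eqref{eqstrong} follows.\qed

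\subsection{Proof of Theorem \ref{thmmain}}\label{secmain}
Denote the three terms in parentheses in \eqref{eqmain} by $\Delta_1,\Delta_2,\Delta_3$. By \eqref{eqWeil}, we may assume that each is less than $1$. Then $M>q^{1/3}$, and \eqref{eqcond} gives $N\le q^{11/12}$ and $M^2\le MNq^{1/4}\le q^{3/2}$.

Put $X=\min(M,N)$ and $Y=\max(M,N)$. The kernel is symmetric in $m$ and $n$, so Theorem~\ref{thmstrong} applies with the lengths $\lfloor X\rfloor\le\lfloor Y\rfloor\le q$. We have
\[
X^3(X+\sqrt q)(Y+\sqrt q)\le(MN)^{\frac52}+2(MN)^2q^{\frac12}+M^3q.
\]
Hence the left-hand side of \eqref{eqmain} is $\ll q^\ve\|\bm\alpha\|_2\|\bm\beta\|_2(MN)^{1/2}\Delta$, where
\begin{align*}
\Delta&=X^{-\frac12}+(MN)^{-\frac{11}{32}}q^{\frac5{16}}+(MN)^{-\frac38}q^{\frac{11}{32}}+M^{-\frac5{16}}N^{-\frac12}q^{\frac38}\\
&=X^{-\frac12}+q^{-\frac1{384}}\Delta_3^{\frac{11}6}+\Delta_3^2+q^{-\frac1{192}}\Delta_2^{\frac{25}{24}}\Delta_3.
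\end{align*}
The first term is at most $\Delta_1$, because $X\ge Mq^{-1/4}$. Each of the others is at most $\Delta_3$. This proves \eqref{eqmain}, without using the second condition in \eqref{eqcond}.\qed

\subsection{The ideas behind Theorems \ref{thmrec} \& \ref{thmavg}}\label{secsketch}
For orientation, let $q$ be prime, let $I=J$ have length about $\sqrt q$, and put $\sigma(c)=\mB_q(c;I,I)/q$. Theorem~\ref{thmavg} says that $\sigma\ll q^{-1/8+\ve}$ on average. Theorem~\ref{thmrec} bounds $\sigma(c)^2$, up to $O(q^{-1/2})$, by the mean of $\sigma(c^2/k^2)$ over $k\le\sqrt q$. One application reaches too few multipliers to make use of the average bound. Two applications reach $q^{1-o(1)}$ of them, and give $\sigma(c)^4\ll q^{-1/8+\ve}$.

Most of the ingredients are familiar. It is well known that an additively twisted correlation of two Kloosterman sums is essentially a Kloosterman sum again; such correlations are estimated, for example, in \cite[Lemma 4.1]{KSWX}. Bounding the new Kloosterman sums by \eqref{eqWeil} is the P\'olya--Vinogradov method. The step that appears to be new is to keep them as a bilinear form and to iterate until the multiplier can be averaged.

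The smoothing in \S\ref{secsmooth} is a discrete form of Gallagher's lemma \cite{Gal}. The use of M\"obius transformations of the projective line in this problem comes from Shkredov \cite{Shk} and Pascadi \cite{Pas}. H\"older's inequality is applied in Step 2 as in Burgess's method \cite{Bur}, and with the same exponents as in \cite{BP}. Lemma~\ref{lemSalie} is Sali\'e's evaluation \cite{Sal}, which we prove in order to cover all primes in one statement.

\section{Bilinear forms with a fixed multiplier}\label{secrec}
In this section we prove Theorem~\ref{thmrec}. Let $\bm\alpha$ be supported on the integers of $I$ coprime with $q$, with $\|\bm\alpha\|_2=1$, and put
\[
T(n)=\sum_m\alpha_mS(cm,n;q),\qquad A(x)=\sum_m\alpha_me_q(cmx).
\]
We must bound $\sum_{n\in J}|T(n)|^2$ by the right-hand side of \eqref{eqrec}.

\subsection{Reduction to correlations}\label{secsmooth}
For $s,t$ modulo $q$, define $F(s,t)=A(s\ol t)$ if $(t,q)=1$, and $F(s,t)=0$ otherwise. Then $T(n)=\sum_tF(1,t)e_q(nt)$. Let $n_0$ be the midpoint of $J$, and put $L=\lfloor q/N\rfloor$ and $\xi=e(n_0/q)$. Shifting $t$ gives
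\[
T(n)\sum_{\ell=1}^Le\Big(\frac{\ell(n_0-n)}q\Big)=\sum_{t\bmod q}\Big(\sum_{\ell=1}^L\xi^\ell F(1,t+\ell)\Big)e_q(nt).
\]
For $n\in J$ we have $|n_0-n|/q\le1/(2L)$, so the geometric sum on the left has absolute value at least $2L/\pi$. The elements of $J$ are distinct modulo $q$, and Parseval's identity yields
\[
\sum_{n\in J}|T(n)|^2\ll\frac q{L^2}\sum_{t\bmod q}\Big|\sum_{\ell=1}^L\xi^\ell F(1,t+\ell)\Big|^2.
\]
For every unit $s$ we have $F(1,t+\ell)=F(s,st+\ell s)$. We rename $st$ as $t$, average over the units $s$, and add the remaining classes $s$ by positivity:
\[
\sum_{n\in J}|T(n)|^2\ll\frac q{L^2\vp(q)}\sum_{s,t\bmod q}\Big|\sum_{\ell=1}^L\xi^\ell F(s,t+\ell s)\Big|^2.
\]
Expanding the square, shifting $t$, and using $q/L\le2N$, we arrive at
\begin{equation}\label{eqcorr}
\sum_{n\in J}|T(n)|^2\ll N\sum_{0\le\ell<L}|R(\ell)|,
\end{equation}
where
\[
R(\ell)=\frac1{\vp(q)}\sum_{s,t\bmod q}F(s,t)\ol{F(s,t+\ell s)}
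=\sum_{\substack{x\bmod q\\(1+\ell x,q)=1}}A(x)\,\ol{A\Big(\frac x{1+\ell x}\Big)}.
\]
The last equality follows on writing $s=xt$, since only units $t$ contribute.

\subsection{Evaluation of the correlations}
Since $M\le q$, orthogonality gives $R(0)=q$. For $\ell\ge1$, write $\ell=dk$ with $d\mid q^\infty$ and $(k,q)=1$, and put $a=c/k$. Replacing $x$ by $\ol kx$, we find that
\[
R(dk)=\sum_{m,m'}\alpha_m\ol{\alpha_{m'}}\sum_{\substack{x\bmod q\\(1+dx,q)=1}}e_q\big(amx-am'x\,\ol{(1+dx)}\big).
\]
The variable $u=1+dx$ runs once over the units modulo $dq$ with $u\equiv1\pmod d$. As $dx\equiv u-1$ and $dx\ol u\equiv1-\ol u\pmod{dq}$, the exponential equals
\[
e_{dq}\big(am(u-1)+am'(\ol u-1)\big).
\]
We detect the condition $u\equiv1\pmod d$ by $d^{-1}\sum_{j=1}^de_{dq}(ajq(u-1))$ and sum over all units $u$. The result is
\[
R(dk)=\frac1d\sum_{j=1}^d\sum_{m,m'}\alpha_m\ol{\alpha_{m'}}\,e_{dq}\big(-a(m+jq+m')\big)\,S\big(a^2(m+jq),m';dq\big).
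\]
Both $m+jq$ and $m'$ are coprime with $dq$. The exponential is a product of a function of $m$ and a function of $m'$, so it can be absorbed into the two sequences without changing their norms. Consequently
\[
|R(dk)|\le\frac1d\sum_{j=1}^d\mB_{dq}\Big(\frac{c^2}{k^2};I+jq,I\Big).
\]
Inserting this in \eqref{eqcorr} proves Theorem~\ref{thmrec}.\qed

\section{Bilinear forms on average over the multiplier}\label{secavg}
It remains to prove Theorem~\ref{thmavg}. Multiplicative characters reduce it to one complete sum, which we estimate first.

\subsection{Kloosterman sums modulo prime powers}

\begin{lemma}\label{lemSalie}
Let $q=p^v$ with $v\ge2$, and with $v\ge8$ if $p=2$. There is a linear combination $\eta$ of at most four characters modulo $q$, with coefficients $O(1)$, such that
\[
\Kl(x;q)=\sum_{\substack{y\bmod q\\ y^2\equiv x\ (\mathrm{mod}\ q)}}\eta(y)e_q(2y)\qquad(p\nmid x).
\]
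\end{lemma}

\begin{proof}
Put $q_0=p^{\lfloor v/2\rfloor}$, $\kappa=(2,p)$, and $r=q_0/\kappa$, so that $q\mid r^3$. Replacing $z$ by $z+tq/q_0$ multiplies the term $e_q(z+x\ol z)$ of $S(1,x;q)$ by $e_{q_0}(t(1-x\ol z^2))$. After averaging over $t$, only the $z$ with $z^2\equiv x\pmod{q_0}$ remain.

If there are none, both sides of the formula vanish. Otherwise, by Hensel's lemma, $x$ has $2\kappa$ square roots $y$ modulo $q$. The remaining $z$ are then the classes $y(1+rt)$ with $t$ modulo $q/r$, each obtained $\kappa$ times. For these, $z+x\ol z\equiv2y+yr^2t^2\pmod q$. The formula therefore holds with
\[
\eta(y)=\frac1{\kappa\sqrt q}\sum_{t\bmod q/r}e_{q/r^2}(yt^2).
\]
For odd $p$ we have $q/r^2\in\{1,p\}$, and $\eta(y)$ is $1$ or a constant of absolute value $1$ times $(\frac yp)$. For $p=2$ we have $q/r^2\in\{4,8\}$, so $\eta(y)$ depends only on $y$ modulo $8$ and $|\eta(y)|\le\sqrt2$.
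\end{proof}

\subsection{Estimation of a complete sum}

\begin{lemma}\label{lemcomplete}
For $(mm',q)=1$ and every character $\chi$ modulo $q$,
\[
C:=\ssum_{x\bmod q}\chi(x)\Kl(mx;q)\Kl(m'x;q)\ll q^{\frac12+\ve}(m-m',q)^{\frac12}.
\]
\end{lemma}

\begin{proof}
By \eqref{eqCRT}, which holds for any coprime factorization, $C$ is a product of sums of the same shape to prime power moduli. In each factor, $m$ and $m'$ are multiplied by a common unit. It thus suffices to treat $q=p^v$, with $\ve=0$ and an absolute constant. After rescaling $x$, we may take $m=1$ and $m'=b$.

We use the Gauss sums $G(\psi,a)=\sum_{y\bmod q}\psi(y)e_q(ay)$, where $\psi$ is any character modulo $q$. The value $|G(\psi,a)|$ is the same for all $a$ with a given $g=(a,q)$, and there are $\vp(q/g)\ge\vp(q)/g$ such classes. Since $\sum_a|G(\psi,a)|^2=q\vp(q)$, we have
\begin{equation}\label{eqGauss}
|G(\psi,a)|\le q^{\frac12}(a,q)^{\frac12}.
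\end{equation}

\emph{Case I: $v=1$.} Opening the Kloosterman sums and writing $z=ty$ gives
\[
pC=\ssum_{x,y,z\bmod p}\chi(x)e_p(xy+\ol y+bxz+\ol z)=\ssum_{t\bmod p}G(\chi,1+bt)G(\chi,1+\ol t).
\]
If $\chi$ is principal, then $|G(\chi,a)|\le(a,p)$, and so $C\ll(b-1,p)$, which suffices. If $\chi$ has order $w>1$, then $G(\chi,a)=\ol\chi(a)G(\chi,1)$ with $|G(\chi,1)|^2=p$. In this case
\[
|C|=\Big|\sum_{t\bmod p}\chi\big(t(1+t)^{w-1}(1+bt)^{w-1}\big)\Big|\le2\sqrt p
\]
by \eqref{eqWeil2}.

\emph{Case II: $v\ge2$.} The bound is trivial for $q\le2^7$, so we may apply Lemma~\ref{lemSalie}. If $x\equiv y^2$, then the square roots of $bx$ are the classes $\rho y$ with $\rho^2\equiv b$. Therefore
\[
C=\sum_{\rho^2\equiv b\ (\mathrm{mod}\ q)}\ \ssum_{y\bmod q}\chi^2(y)\eta(y)\eta(\rho y)e_q\big(2(1+\rho)y\big).
\]
This is a linear combination, with bounded coefficients, of $O(1)$ Gauss sums $G(\psi,2(1+\rho))$. As $(1+\rho)(1-\rho)\equiv1-b$, we have $(2(1+\rho),q)\le2(b-1,q)$. Now \eqref{eqGauss} gives the required bound.
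\end{proof}

\subsection{Proof of Theorem \ref{thmavg}}
For any matrix $U$, the quantity $\|U\|^4=\|UU^*\|^2$ is at most the sum of the squared absolute values of the entries of $UU^*$. Hence
\[
\ssum_{c\bmod q}\mB_q(c;I,J)^4\le q^2\ssum_{m,m'\in I}V(m,m'),
\]
where
\[
V(m,m')=\ssum_{c\bmod q}\Big|\ssum_{n\in J}\Kl(cmn;q)\Kl(cm'n;q)\Big|^2.
\]
By \eqref{eqWeil}, $V(m,m)\ll q^{1+\ve}M^2$. For $m\ne m'$, Parseval's identity on $(\mathbb Z/q\mathbb Z)^\times$ and Lemma~\ref{lemcomplete} give
\begin{align*}
V(m,m')&=\frac1{\vp(q)}\sum_{\chi\bmod q}\Big|\sum_{n\in J}\ol\chi(n)\Big|^2\,\Big|\ssum_{x\bmod q}\chi(x)\Kl(mx;q)\Kl(m'x;q)\Big|^2\\
&\ll q^{1+\ve}M\,(m-m',q),
\end{align*}
since the $M$ elements of $J$ are distinct modulo $q$. Finally, $\sum_{1\le h\le M}(h,q)\le\tau(q)M$. The diagonal and the off-diagonal pairs thus each contribute $O(q^{3+\ve}M^3)$. This proves Theorem~\ref{thmavg}, and with it Theorems~\ref{thmstrong} and~\ref{thmmain}.\qed

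\end{document}
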